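\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[The Krein Laplacian with potentials of arbitrary sign]
{Eigenvalue Asymptotics for the Krein Laplacian Perturbed by Potentials of Arbitrary Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the Krein Laplacian in a smooth bounded domain $\Omega\subset\R^d$, $d\ge2$, and let $V\ne0$ be a real bounded function with compact support in $\Omega$. Nothing is assumed about the sign or the smoothness of $V$. We study the number $\cN(\lambda;g)$ of eigenvalues $E$ of $K+gV$ with $\lambda<|E|\le1$. For all couplings $g$ outside a set of Hausdorff dimension zero, we prove that $\cN(\lambda;g)\asymp|\ln\lambda|^{d-1}$ as $\lambda\downarrow0$. Under a geometric condition on the set $\{V\neq0\}$, the eigenvalues decay at the same exponential rate as those of the harmonic Toeplitz operator with a positive symbol. This gives the leading term explicitly for concentric balls in any dimension and for smooth planar condensers. The exceptional couplings obey a deficiency relation. In particular, $\cN(\lambda;g)=o(|\ln\lambda|^{d-1})$ for at most one $g$, and the operators $K+V$ and $K-V$ together always attain the full order. Finally, if $d\ge3$, we obtain a lower bound of order $|\ln\lambda|^{d-2}$ at every coupling, and also for the Toeplitz operator with symbol $V$.
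\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Throughout the article, $\Omega$ is a bounded domain in $\R^d$, $d\ge2$, with $C^\infty$ boundary. We write $\cH$ for the closed subspace of harmonic functions in $L^2(\Omega)$, and $P$ for the orthogonal projection onto $\cH$. The harmonic Toeplitz operator with symbol $V\in L^\infty(\Omega)$ is $T_V:=PV:\cH\to\cH$. The Krein Laplacian is
$$
K:=-\Delta,\qquad \Dom K:=\cH\dotplus H^2_0(\Omega).
$$
Its kernel is $\cH$, and zero is an isolated point of its spectrum. A compactly supported potential can split off a sequence of eigenvalues which tend to zero. Our subject is the rate of this convergence.

Bruneau and Raikov \cite{BR} showed that for $V\ge0$ the eigenvalues of $K\pm V$ near zero are governed by $T_V$. When $\Omega$ and $\supp V$ are concentric balls, and $V$ is positive inside its support, they found that the counting function is asymptotic to an explicit multiple of $|\ln\lambda|^{d-1}$. They also raised the question of more general compactly supported $V$.

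The condition $V\ge0$ is essential for their argument. The eigenvalues in question are exponentially small, and a cancellation between the positive and negative parts of $V$ could make them much smaller. In this situation even the fact that $T_V$ has infinite rank is a substantial theorem, due to Luecking \cite{L} for holomorphic functions and to Alexandrov and Rozenblum \cite{AR} for harmonic ones. The closest quantitative results known to us impose a special structure on the symbol. Rozenblum \cite{R} treats radial symbols. Pushnitski and Rozenblum \cite{PR}, who work in the Fock space and with the Landau Hamiltonian, treat symbols whose positive and negative parts have separated supports.

Here we allow an arbitrary real bounded compactly supported $V$, and consider the family $K+gV$, $g\in\R$. We replace $T_V$ by an effective Hamiltonian $\cT(g)$ with $\cT(0)=T_V$ which retains the terms of higher order in $V$. Whatever the sign of $V$, the family $\cT(g)$ is \emph{decreasing} in $g$. Up to finite rank, its speed on a vector $u$ is bounded below by a multiple of $\|Vu\|^2_{H^{-1}}$. We prove that oscillations of $V$ cannot reduce this speed on the exponential scale. Consequently each eigenvalue can be abnormally small only on a very short interval of couplings.

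Section \ref{s2} contains the lower bounds for $\|Vu\|_{H^{-1}}$. In Section \ref{s3} we prove the main results. Theorem \ref{t1} gives the order $|\ln\lambda|^{d-1}$ for every $V\ne0$ and all $g$ outside a set of Hausdorff dimension zero. Theorem \ref{t2} identifies the exact rate with that of a positive Toeplitz operator, and bounds the total loss at the exceptional couplings. In Section \ref{s4} we deduce explicit asymptotic formulae. One of them is the formula of \cite{BR}, now without any sign condition. In Section \ref{s5} we obtain, for $d\geq3$, a lower bound of order $|\ln\lambda|^{d-2}$ which has no exceptional couplings and applies to $T_V$ as well.

We do not prove that the exceptional set is empty. In particular, for a general $V$ the exact order at one prescribed coupling, and the exact order for $T_V$ itself, are not determined here.

Several of our tools have familiar sources. Estimating the parameters for which a monotone eigenvalue is close to a given point goes back to Wegner \cite{W}, and Klopp \cite{K} used a monotonicity in the overall coupling to handle potentials of variable sign. Maximal growth of a counting function outside a small set of parameters is known for scattering resonances, by a different method (Christiansen and Hislop \cite{CH}). Section \ref{s5} uses exponentially growing solutions in the manner of Sylvester and Uhlmann \cite{SU}.

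\section{Harmonic functions and compactly supported multipliers}\label{s2}

\subsection{Notations}
The norm and the scalar product of $L^2(\Omega)$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For a measurable $F\subset\Omega$ we write $\|u\|_F:=\|u\|_{L^2(F)}$, and $\one_F$ is the characteristic function of $F$. For $f\in L^2(\Omega)$ put
$$
\|f\|_{-1}:=\sup\big\{|\langle f,\phi\rangle|\;:\;\phi\in H^1_0(\Omega),\ \|\nabla\phi\|\le1\big\}.
$$
The letters $c$, $C$ stand for positive constants which may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

For a compact operator $T$, let $s_1(T)\ge s_2(T)\ge\dots$ be its singular values, and let $n_*(s;T)$ be the number of those exceeding $s>0$. If $T=T^*$, then $n_\pm(s;T)$ is the number of eigenvalues of $\pm T$ exceeding $s$, so that $n_*=n_++n_-$. By the mini-max principle, compression of $T=T^*$ to a closed subspace does not increase $n_\pm$, and decreases it by at most the codimension of the subspace.

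From now on, $V\in L^\infty(\Omega;\R)$ \emph{has compact support in $\Omega$ and does not vanish almost everywhere}.

\subsection{Some known results}
Let $F\subset\Omega$ be compact. The interior estimates
$|\partial^\alpha u(x)|\le C^{|\alpha|+1}\alpha!\,\|u\|$, $x\in F$, $u\in\cH$,
show that for some $r_0>0$
\begin{equation}\label{taylor}
\sup_{B(x,r_0)}|u-p_{x,k}|\le Ce^{-k}\|u\|,\qquad u\in\cH,\quad x\in F,\quad k\in\mathbb N,
\end{equation}
where $p_{x,k}$ is the Taylor polynomial of $u$ at $x$ of degree $k$. This polynomial belongs to the space $\mathcal P_k$ of harmonic polynomials of degree at most $k$, and $\dim\mathcal P_k\asymp k^{d-1}$.

Cover $F$ by finitely many balls $B(x_i,r_0)$ with $x_i\in F$. The conditions $p_{x_i,k}=0$ define a subspace of $\cH$ of codimension $O(k^{d-1})$ on which $\|u\|_F\le Ce^{-k}\|u\|$. Therefore
\begin{equation}\label{upper}
n_+(\lambda;T_{\one_F})=O(|\ln\lambda|^{d-1}),\qquad\lambda\downarrow0.
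\end{equation}

We also need the multidimensional Remez inequality of Brudnyi and Ganzburg, in the following form.

\begin{lemma}[\cite{BG}]\label{remez}
There is a non-increasing function $\beta:(0,1]\to[0,\infty)$, depending only on $d$, such that $\beta(\theta)\to0$ as $\theta\uparrow1$ and the following holds. If $\Gamma\subset\R^d$ is bounded and convex, $E\subset\Gamma$ is measurable, and $|E|\ge\theta|\Gamma|>0$, then every polynomial $p$ of degree at most $k$ satisfies
$$
\sup_\Gamma|p|\le e^{\beta(\theta)k}\sup_E|p|.
$$
\end{lemma}

The constant in \cite{BG} is the value of the $k$th Chebyshev polynomial at $(1+s)/(1-s)$, where $s=(1-\theta)^{1/d}$. Thus one can take $\cosh\beta(\theta)=(1+s)/(1-s)$. Complex polynomials are covered by considering ${\rm Re}\,(e^{i\alpha}p)$.

\subsection{Lower bounds for $Vu$ in $H^{-1}$}
The first estimate is pointwise, and uses only the Lebesgue differentiation theorem and the interior smoothness of $u$.

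\begin{lemma}\label{point}
Let $x\in\Omega$ be a Lebesgue point of $V$ with $V(x)\ne0$, and let $\eps\in(0,1)$. Then there is $M<\infty$ such that
\begin{equation}\label{pt}
|u(x)|\le M\,\|Vu\|_{-1}^{1-\eps}\,\|u\|^\eps\qquad\text{for all }u\in\cH.
\end{equation}
\end{lemma}

\begin{proof}
Fix $m\in\mathbb N$ with $m/(m+1+d/2)\ge1-\eps$. Fix also a non-zero function $0\le\psi\in C_0^\infty(B(0,1))$. On the real polynomials of degree less than $m$, consider the bilinear forms
$$
b_h(p,q):=\int V(x+hy)\,p(y)q(y)\psi(y)\,dy .
$$
As $h\downarrow0$ they converge to the non-degenerate form $V(x)\int pq\psi\,dy$. Hence for $0<h\le h_0$ there are polynomials $q_h$ of degree less than $m$, with uniformly bounded coefficients, such that $b_h(p,q_h)=p(0)$ for all such $p$. By linearity this identity holds for complex $p$ as well.

Set $\phi_h:=h^{-d}(q_h\psi)((\cdot-x)/h)$. For small $h_0$ we have $\phi_h\in C_0^\infty(\Omega)$ and $\|\nabla\phi_h\|\le Ch^{-1-d/2}$. Let $\|u\|=1$ and $a:=\|Vu\|_{-1}$. Then $a\le C$, and $a>0$ because $u$ is real-analytic. Take for $p$ the Taylor polynomial of $y\mapsto u(x+hy)$ of degree $m-1$. This gives
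$$
|u(x)|\le|\langle Vu,\phi_h\rangle|+Ch^m\le C\big(h^{-1-d/2}a+h^m\big).
$$
If $h:=a^{1/(m+1+d/2)}$ does not exceed $h_0$, we obtain $|u(x)|\le Ca^{1-\eps}$. Otherwise $a\ge c$, and the same bound follows from $|u(x)|\le C$.
\end{proof}

For fixed $\eps$, let $E_M$ be the set of all $x\in\Omega$ for which \eqref{pt} holds. These sets are closed in $\Omega$ and increase with $M$. By Lemma \ref{point},
\begin{equation}\label{egorov}
\big|\{V\ne0\}\setminus E_M\big|\to0,\qquad M\to\infty.
\end{equation}

Our sharper results use the following hypothesis. It concerns only the set on which $V$ is non-zero.

\medskip
\noindent\textbf{Condition (A).} There is a non-empty open set $U$ with $\overline U\subset\Omega$ such that:
\begin{itemize}
\item for some $c_0>0$, each point of $U$ lies in a convex subset of $U$ of measure at least $c_0$;
\item $V=0$ a.e.\ outside $U$, and for some $r>0$ we have $V\ne0$ a.e.\ in $U_r:=\{x\in U:{\rm dist}(x,\partial U)<r\}$.
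\end{itemize}
The first requirement holds, for example, if $U$ has Lipschitz boundary.

\begin{proposition}\label{hminus}
{\rm (i)} There is $b>0$ such that
\begin{equation}\label{poly}
\|Vp\|_{-1}\ge e^{-bk}\|p\|,\qquad p\in\mathcal P_k,\quad k\ge1.
\end{equation}
{\rm (ii)} Under Condition {\rm (A)}, for every $\eps\in(0,1)$ we have
\begin{equation}\label{interp}
\|u\|_U\le C_\eps\|Vu\|_{-1}^{1-\eps}\|u\|^\eps,\qquad u\in\cH.
\end{equation}
\end{proposition}

\begin{proof}
(i) Take $\eps=1/2$ and choose $M$ with $|E_M|>0$. Lemma \ref{remez}, applied to a ball $\Gamma\supset\Omega$, yields
$$
\|p\|\le C\sup_\Gamma|p|\le Ce^{Ck}\|Vp\|_{-1}^{1/2}\|p\|^{1/2},
$$
which is \eqref{poly}.

(ii) Let $r_0$ be as in \eqref{taylor} for $F=\overline U$. Given $x\in U_{r/2}$, contract towards $x$, by a ratio independent of $x$, the convex set supplied by Condition (A). We get a convex set $\Gamma_x$ with
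$$
x\in\Gamma_x\subset U_r\cap B(x,r_0),\qquad |\Gamma_x|\ge c .
$$
Choose $\theta<1$ with $\beta(\theta)\le\eps$. By \eqref{egorov}, there is a single $M$ such that $|\Gamma_x\cap E_M|\ge\theta|\Gamma_x|$ for all $x\in U_{r/2}$.

Let $\|u\|=1$ and $a:=\|Vu\|_{-1}$. We may assume that $0<a<1$. Put $k:=\lceil|\ln a|\rceil$. By Lemma \ref{remez}, \eqref{pt} and \eqref{taylor},
$$
|u(x)|=|p_{x,k}(x)|\le e^{\eps k}\big(Ma^{1-\eps}+Ce^{-k}\big)\le Ca^{1-2\eps},\qquad x\in U_{r/2}.
$$
The maximum principle extends this bound to $U$. Since $\eps$ is arbitrary, \eqref{interp} follows.
\end{proof}

\section{Spectral asymptotics of $K+gV$ for $V$ of arbitrary sign}\label{s3}

\subsection{Statement of the main results}
The operator $K$ is self-adjoint and non-negative, ${\rm Ker}\,K=\cH$, and the part of $K$ in $\cH^\perp$ has a compact inverse (see \cite{AS} and \cite[Section 5]{BR}). The operator $VP$ is compact by the interior estimates. Hence $V$ is relatively compact with respect to $K$, and $\sigma_{\rm ess}(K+gV)=\{0\}$.

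For $g\in\R\setminus\{0\}$ and $\lambda\in(0,1)$, let $\cN(\lambda;g)$ be the number of eigenvalues $E$ of $K+gV$, counted with multiplicity, such that $\lambda<|E|\le1$. The Toeplitz operator plays the role of the coupling $g=0$, so we define
$$
\cN(\lambda;0):=n_*(\lambda;T_V).
$$
All asymptotic relations below refer to $\lambda\downarrow0$, and their constants may depend on the couplings.

\begin{theorem}\label{t1}
Let $d\ge2$, and let $0\ne V\in L^\infty(\Omega;\R)$ have compact support in $\Omega$.

{\rm (i)} For every $g\in\R$ we have $\cN(\lambda;g)=O(|\ln\lambda|^{d-1})$.

{\rm (ii)} There is a set $\cE\subset\R$ of Hausdorff dimension zero such that
$$
\cN(\lambda;g)\asymp|\ln\lambda|^{d-1},\qquad g\in\R\setminus\cE.
$$

{\rm (iii)} For any two distinct real numbers $g_1$ and $g_2$,
$$
\cN(\lambda;g_1)+\cN(\lambda;g_2)\asymp|\ln\lambda|^{d-1}.
$$
In particular, $\cN(\lambda;g)=o(|\ln\lambda|^{d-1})$ for at most one $g\in\R$.
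\end{theorem}

The next theorem says that, under Condition (A), the exact rate of accumulation does not see the sign of $V$.

\begin{theorem}\label{t2}
Assume in addition Condition {\rm (A)}, and set $N(\lambda):=n_+(\lambda;T_{\one_U})$.

{\rm (i)} There is a set $\cE\subset\R$ of Hausdorff dimension zero such that, for all $g\in\R\setminus\cE$ and $\eps\in(0,1)$,
\begin{equation}\label{main}
N(\lambda^{1-\eps})+O(1)\le\cN(\lambda;g)\le N(\lambda^{1+\eps})+O(1).
\end{equation}

{\rm (ii)} For any distinct $g_1,\dots,g_m\in\R$ and any $\eps\in(0,1)$,
\begin{equation}\label{defect}
\sum_{l=1}^m\big(N(\lambda^{1-\eps})-\cN(\lambda;g_l)\big)_+\le N(\lambda^{1-\eps})+O(1),
\end{equation}
where $t_+:=\max(t,0)$.
\end{theorem}

\emph{Remark}: The main term on the right of \eqref{defect} does not depend on $m$. Thus the eigenvalues missing at all the couplings $g_1,\dots,g_m$ together amount to at most one full set.

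\subsection{The effective Hamiltonian}\label{ss32}
Fix $G\in\mathbb N$, and let $g\in[-G,G]$. Put
$$
\Lambda:=4(G\|V\|_\infty+1),\qquad Q_0:=\one_{(0,\Lambda)}(K),\qquad Q_1:=\one_{[\Lambda,\infty)}(K).
$$
Then $P+Q_0+Q_1=I$, and $Q_0$ has finite rank. Let $L$ be the part of $K$ in $\Ran Q_1$, and set
$$
L_g:=L+gQ_1VQ_1,\qquad B:=Q_1V:\cH\to\Ran Q_1 .
$$
The operator $B$ is compact, and
\begin{equation}\label{sizes}
\|gB\|\le\Lambda/4,\qquad L_g-z\ge3\Lambda/4\quad\text{for }z\in[-1,1].
\end{equation}
Define the compact self-adjoint operator
\begin{equation}\label{eff}
\cT(g):=T_V-gB^*L_g^{-1}B:\cH\to\cH .
\end{equation}
By \eqref{sizes}, if $V=0$ a.e.\ outside $F$, then
\begin{equation}\label{formbound}
|\langle\cT(g)u,v\rangle|\le2\|V\|_\infty\|u\|_F\|v\|_F,\qquad u,v\in\cH.
\end{equation}

\begin{proposition}\label{reduction}
For each $g\in[-G,G]$ there is $c_g\in(0,1)$ such that
\begin{equation}\label{red}
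n_*(\lambda/c_g;\cT(g))+O(1)\le\cN(\lambda;g)\le n_*(c_g\lambda;\cT(g))+O(1).
\end{equation}
\end{proposition}

\begin{proof}
For $g=0$ this holds by definition. Let $g\ne0$, and consider
$$
H_g:=\begin{pmatrix}gT_V&gB^*\\ gB&L_g\end{pmatrix}\quad\text{in }\cH\oplus\Ran Q_1 .
$$
The operator $K+gV$ differs from the orthogonal sum of $H_g$ and $K|_{\Ran Q_0}$ by an operator of finite rank. Up to $O(1)$ we may therefore count the eigenvalues of $H_g$.

For $z\in[-1,1]$ set
$$
S(z):=gT_V-g^2B^*(L_g-z)^{-1}B .
$$
Eliminating the second component of an eigenvector, we find
$$
\dim{\rm Ker}\,(H_g-z)=\dim{\rm Ker}\,(S(z)-z).
$$
The compact operators $S(z)$ are norm continuous and non-increasing in $z$. Let $\mu_j(z)$ be the $j$th largest positive eigenvalue of $S(z)$, or zero if there is none. The equation $\mu_j(z)=z$ has at most one solution. It has one in $(\lambda,1]$ precisely when $\mu_j(\lambda)>\lambda$ and $\mu_j(1)\le1$. Hence $H_g$ has exactly
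$$
n_+(\lambda;S(\lambda))-n_+(1;S(1))
$$
eigenvalues in $(\lambda,1]$. The same argument applied to $-S(-z)$ shows that it has $n_-(\lambda;S(-\lambda))-n_-(1;S(-1))$ eigenvalues in $[-1,-\lambda)$.

Finally, $S(0)=g\cT(g)$, and $\|S(z)-S(0)\|\le|z|/9$ by \eqref{sizes} and the resolvent identity. Therefore
$$
n_\pm(2\lambda;g\cT(g))\le n_\pm(\lambda;S(\pm\lambda))\le n_\pm(\lambda/2;g\cT(g)),
$$
and \eqref{red} follows.
\end{proof}

\begin{proposition}\label{monotone}
There is a closed subspace $X\subset\cH$ of finite codimension such that
\begin{equation}\label{mono}
\langle(\cT(g_1)-\cT(g_2))u,u\rangle\ge\tfrac18(g_2-g_1)\|Vu\|_{-1}^2
\end{equation}
for all $u\in X$ and $-G\le g_1\le g_2\le G$.
\end{proposition}

\begin{proof}
Set $A:=L^{-1/2}B$ and $W:=L^{-1/2}Q_1VQ_1L^{-1/2}$. Then $\|gW\|\le1/4$ and
$$
\cT(g)=T_V-gA^*(I+gW)^{-1}A .
$$
Differentiation gives
\begin{equation}\label{deriv}
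\cT'(g)=-A^*(I+gW)^{-2}A\le-\tfrac{16}{25}A^*A .
\end{equation}
It suffices to find $X$ on which $\|Vu\|_{-1}\le2\|Au\|$.

Take a real $\chi\in C_0^\infty(\Omega)$ equal to one on $\supp V$. The eigenfunctions of $K$ are smooth inside $\Omega$. Together with the interior estimates for harmonic functions, this shows that $\chi(P+Q_0)$ is a compact operator in $H_0^1(\Omega)$. Write it as $F_0+F_1$, where $F_0$ has finite rank and $\|\nabla F_1\phi\|\le\frac12\|\nabla\phi\|$. Define
$$
X:=\{u\in\cH:\ \langle Vu,\psi\rangle=0\ \text{for all }\psi\in\Ran F_0\}.
$$
For $u\in X$ and $\phi\in C_0^\infty(\Omega)\subset\Dom K$ we have
$$
\langle Vu,\phi\rangle=\langle Au,L^{1/2}Q_1\phi\rangle+\langle Vu,F_1\phi\rangle .
$$
Moreover, $\|L^{1/2}Q_1\phi\|^2\le\langle K\phi,\phi\rangle=\|\nabla\phi\|^2$. Taking the supremum over $\phi$, we obtain $\|Vu\|_{-1}\le\|Au\|+\frac12\|Vu\|_{-1}$, as required.
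\end{proof}

We shall apply \eqref{mono} through the following elementary fact.

\begin{lemma}\label{crossing}
Let $M(g)$, $g\in[-G,G]$, be self-adjoint operators in a Hilbert space of finite dimension $n$, with eigenvalues $\mu_1(g)\ge\dots\ge\mu_n(g)$. Assume that $M(g_1)-M(g_2)\ge\kappa(g_2-g_1)$ for $g_1\le g_2$, where $\kappa>0$. Then for every $\eta>0$ each of the sets
$$
I_i:=\{g\in[-G,G]:\ |\mu_i(g)|\le\kappa\eta\},\qquad i=1,\dots,n,
$$
has diameter at most $2\eta$.
\end{lemma}

\begin{proof}
By the mini-max principle, $\mu_i(g_1)-\mu_i(g_2)\ge\kappa(g_2-g_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
A countable union of sets of Hausdorff dimension zero has dimension zero. We may therefore fix $G$ and work with $g\in[-G,G]$.

Part (i) follows from \eqref{red}, \eqref{formbound} with $F=\supp V$, and \eqref{upper}.

Let $X_k:=X\cap\mathcal P_k$. For large $k$ we have $n_k:=\dim X_k\asymp k^{d-1}$. By \eqref{mono} and \eqref{poly}, the compression of $\cT(g)$ to $X_k$ satisfies the hypothesis of Lemma \ref{crossing} with $\kappa=\frac18e^{-2bk}$. Let $I_{k,i}$ be the corresponding sets for $\eta=e^{-k}$, and put $\lambda_k:=\frac18e^{-(2b+1)k}$. Then
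\begin{equation}\label{count}
n_*(\lambda_k;\cT(g))\ge n_k-\#\{i:\ g\in I_{k,i}\}.
\end{equation}

Let $\cE$ consist of those $g$ which belong to $\bigcup_iI_{k,i}$ for infinitely many $k$. For every $s>0$,
$$
\sum_k\sum_i({\rm diam}\,I_{k,i})^s\le C\sum_kk^{d-1}e^{-sk}<\infty .
$$
Hence $\cE$ has Hausdorff dimension zero.

Given a small $\lambda$, let $k$ be the largest integer with $\lambda_k\ge\lambda/c_g$, so that $k\asymp|\ln\lambda|$. If $g\notin\cE$, the last term in \eqref{count} vanishes for large $k$. Thus \eqref{red} gives $\cN(\lambda;g)\ge n_k+O(1)$, which proves (ii).

If $g_1\ne g_2$, then for large $k$ no set $I_{k,i}$ contains both points. Adding the two inequalities \eqref{count}, we get
$$
n_*(\lambda_k;\cT(g_1))+n_*(\lambda_k;\cT(g_2))\ge n_k ,
$$
and (iii) follows in the same way. \qed

\subsection{Proof of Theorem \ref{t2}}
Again we fix $G$. Let $\cT_X(g)$ and $Y$ be the compressions of $\cT(g)$ and $T_{\one_U}$ to $X$. The counting functions of these compressions differ from the original ones by $O(1)$.

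The operator $Y$ is compact, positive and injective. Let $y_1\ge y_2\ge\dots>0$ be its eigenvalues, and let $Z_j$ be the span of the first $j$ vectors of a corresponding orthonormal eigenbasis. Then
\begin{equation}\label{yj}
\|u\|_U^2\ge y_j\|u\|^2\ \text{ on }Z_j,\qquad
\|u\|_U^2\le y_{j+1}\|u\|^2\ \text{ on }X\ominus Z_j .
\end{equation}
By \eqref{upper}, $|\ln y_j|\ge cj^{1/(d-1)}$ for large $j$. Define
$$
\kappa_j:=\frac18\min_{0\ne u\in Z_j}\frac{\|Vu\|_{-1}^2}{\|u\|_U^2}.
$$
Clearly $\kappa_j\le C$. On the other hand, \eqref{interp} and \eqref{yj} give $\kappa_j\ge c_\eps y_j^{\eps/(1-\eps)}$ for every $\eps\in(0,1)$. Hence
\begin{equation}\label{kappa}
\ln\kappa_j=o(|\ln y_j|),\qquad j\to\infty.
\end{equation}

Equip $Z_j$ with the scalar product of $L^2(U)$. Let $M_j(g)$ be the operator in $Z_j$ which represents the form $\langle\cT(g)u,v\rangle$ in this scalar product. By \eqref{mono}, Lemma \ref{crossing} applies to $M_j(g)$ with $\kappa=\kappa_j$. The mini-max principle and \eqref{yj} imply
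\begin{equation}\label{transfer}
n_*(sy_j;\cT_X(g))\ge n_*(s;M_j(g)),\qquad s>0.
\end{equation}

\emph{Proof of} (i). Put $\eta_j:=\exp(-\ln^2j)$ and $\delta_j:=\kappa_j\eta_j$. Then $\delta_j\le C$ and $\ln\delta_j=o(|\ln y_j|)$. Let $\cE$ be the set of $g$ for which $M_j(g)$ has an eigenvalue in $[-\delta_j,\delta_j]$ for infinitely many $j$. Since $\sum_jj\eta_j^s<\infty$ for every $s>0$, Lemma \ref{crossing} shows that $\cE$ has Hausdorff dimension zero.

Let $g\notin\cE$, and let $j$ be large. All the eigenvalues of $M_j(g)$ exceed $\delta_j$ in modulus, so \eqref{transfer} gives
\begin{equation}\label{low}
s_j(\cT_X(g))\ge\delta_jy_j .
\end{equation}

For the opposite estimate, consider the subspace
$$
R_j:=\{w\in X:\ \langle\cT(g)w,v\rangle=0\ \text{for all }v\in Z_j\},
$$
whose codimension in $X$ is at most $j$. Write $w\in R_j$ as $w=w_1+w_2$ with $w_1\in Z_j$ and $w_2\in X\ominus Z_j$. For $v\in Z_j$ we have $\langle\cT(g)w_1,v\rangle=-\langle\cT(g)w_2,v\rangle$. By \eqref{formbound} with $F=U$,
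$$
\delta_j\|w_1\|_U\le\|M_j(g)w_1\|_U\le C\|w_2\|_U .
$$
In view of \eqref{yj}, it follows that
$$
\|w\|_U\le C\delta_j^{-1}y_{j+1}^{1/2}\|w\|,\qquad w\in R_j.
$$
Now let $v\in X$ be arbitrary, and let $v_2$ be its component in $X\ominus Z_j$. Using \eqref{formbound} and \eqref{yj} once more, we get
$$
|\langle\cT(g)w,v\rangle|=|\langle\cT(g)w,v_2\rangle|\le C\delta_j^{-1}y_{j+1}\|w\|\,\|v\| .
$$
Thus $\|\cT_X(g)w\|\le C\delta_j^{-1}y_{j+1}\|w\|$ on $R_j$, whence
\begin{equation}\label{up}
s_{j+1}(\cT_X(g))\le C\delta_j^{-1}y_{j+1}.
\end{equation}
Estimates \eqref{low} and \eqref{up} show that
$$
\lim_{j\to\infty}\frac{\ln s_j(\cT_X(g))}{\ln y_j}=1 .
$$
Combined with \eqref{red}, this proves \eqref{main}.

\emph{Proof of} (ii). Choose $\eta>0$ such that $2\eta$ is less than the distance between any two of the points $g_l$. Let $j:=n_+(\lambda^{1-\eps};Y)$, so that $j=N(\lambda^{1-\eps})+O(1)$ and $y_j>\lambda^{1-\eps}$. By \eqref{kappa}, for small $\lambda$ and all $l$,
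$$
\eta\kappa_jy_j\ge\eta\,y_j^{1+\eps}\ge\eta\,\lambda^{1-\eps^2}\ge\lambda/c_{g_l}.
$$
Let $m_l$ be the number of eigenvalues of $M_j(g_l)$ in $[-\eta\kappa_j,\eta\kappa_j]$. By \eqref{transfer} and \eqref{red},
$$
\cN(\lambda;g_l)\ge j-m_l+O(1).
$$
By Lemma \ref{crossing}, each of the $j$ eigenvalues of $M_j(\cdot)$ lies in this interval for at most one $l$. Hence $\sum_lm_l\le j$, and \eqref{defect} follows. \qed

\section{Explicit asymptotic formulae}\label{s4}

Theorem \ref{t2} transfers to $K+gV$ any leading term known for the positive operator $T_{\one_U}$.

\begin{corollary}\label{c1}
Assume Condition {\rm (A)}, and suppose that $|\ln\lambda|^{1-d}N(\lambda)$ has a limit $\mathcal C>0$. Then, for all $g$ outside a set of Hausdorff dimension zero,
\begin{equation}\label{limit}
\lim_{\lambda\downarrow0}|\ln\lambda|^{1-d}\,\cN(\lambda;g)=\mathcal C .
\end{equation}
Moreover, the deficiencies
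$$
\delta(g):=\Big(1-\limsup_{\lambda\downarrow0}\frac{\cN(\lambda;g)}{\mathcal C|\ln\lambda|^{d-1}}\Big)_+
$$
vanish outside a countable set, and
\begin{equation}\label{sum}
\sum_{g\in\R}\delta(g)\le1 .
\end{equation}
\end{corollary}

\begin{proof}
Divide \eqref{main} and \eqref{defect} by $\mathcal C|\ln\lambda|^{d-1}$. Let $\lambda\downarrow0$, and then $\eps\downarrow0$.
\end{proof}

The term \emph{deficiency} is borrowed from Nevanlinna theory, where a relation of the same form as \eqref{sum} holds. We now give two cases in which $\mathcal C$ is explicit. The first one removes the sign condition from \cite[Corollary 5.2]{BR}, at the price of the exceptional set.

\begin{corollary}\label{c2}
Let $d\ge2$, $\Omega=B(0,1)$ and $\rho\in(0,1)$. Let $V\in L^\infty(\Omega;\R)$ vanish for $|x|>\rho$, and be non-zero a.e.\ in some layer $\rho'<|x|<\rho$. Then \eqref{limit} holds for all $g$ outside a set of Hausdorff dimension zero, and \eqref{sum} holds, with
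$$
\mathcal C=\frac{2^{2-d}}{(d-1)!\,|\ln\rho|^{d-1}} .
$$
\end{corollary}

\begin{proof}
Condition (A) holds with $U=B(0,\rho)$. As in \cite[Section 4]{BR}, the operator $T_{\one_U}$ acts on homogeneous harmonic polynomials of degree $k$ as multiplication by $\rho^{2k+d}$. It remains to use $\dim\mathcal P_k\sim2k^{d-1}/(d-1)!$.
\end{proof}

In the plane no symmetry is needed. Set
$$
\capa(U,\Omega):=\inf\big\{\|\nabla\phi\|^2:\ \phi\in C_0^\infty(\Omega),\ \phi=1\text{ on }U\big\}.
$$

\begin{corollary}\label{c3}
Let $d=2$. Assume Condition {\rm (A)}, where $U$ has smooth boundary and $\Omega\setminus\overline U$ is connected. Then the conclusions of Corollary \ref{c1} hold with $\mathcal C=\capa(U,\Omega)/2\pi$.
\end{corollary}

\begin{proof}
We use the following theorem, in the form given by Zakharyuta and Skiba \cite{ZS}. For such a pair $(U,\Omega)$, the Kolmogorov widths $d_j$ in $C(\overline U)$ of the set of functions holomorphic in $\Omega$ and bounded there by one satisfy
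$$
\ln d_j\sim-2\pi j/\capa(U,\Omega).
$$

Let $U_-$ and $\Omega_-$ be inner parallel sets of $U$ and $\Omega$, and let $\Omega_+$ be an outer parallel set of $\Omega$, all at a small distance. The capacities of the resulting pairs tend to $\capa(U,\Omega)$ as this distance tends to zero.

Let $a_j(U,\Omega)$ be the singular values of the restriction to $L^2(U)$ of the holomorphic functions in $L^2(\Omega)$. By the interior estimates, they lie between constant multiples of the widths for $(U_-,\Omega_+)$ and for $(U,\Omega_-)$. Hence $\ln a_j(U,\Omega)\sim-2\pi j/\capa(U,\Omega)$, and likewise for the nearby pairs.

On a subspace of $\cH$ of finite codimension, we can write $u=f+\overline h$, where $f,h$ are holomorphic, depend linearly on $u$, and satisfy
$$
\|f\|_{\Omega_-}+\|h\|_{\Omega_-}\le C\|u\|.
$$
Conversely, suppose that $f,h\in L^2(\Omega)$ are holomorphic and that $h$ vanishes at a fixed point of each component of $U$. Then
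$$
\|f\|_{U_-}+\|h\|_{U_-}\le C\|f+\overline h\|_U .
$$
By the mini-max principle, $N(\lambda)$ lies, up to $O(1)$, between
$$
2\,\#\{j:a_j(U_-,\Omega)^2>C\lambda\}\quad\text{and}\quad 2\,\#\{j:a_j(U,\Omega_-)^2>c\lambda\}.
$$
Therefore $N(\lambda)\sim(2\pi)^{-1}\capa(U,\Omega)|\ln\lambda|$, and Corollary \ref{c1} applies.
\end{proof}

\section{A lower bound at every coupling}\label{s5}

In dimension $d\ge3$, an exceptional coupling can cost at most one power of $|\ln\lambda|$. For $g=0$ the next theorem is a quantitative version, for bounded real symbols, of the finite rank theorem of \cite{AR}.

\begin{theorem}\label{t3}
Let $d\ge3$, and let $0\ne V\in L^\infty(\Omega;\R)$ have compact support in $\Omega$. Then for every $g\in\R$
$$
\liminf_{\lambda\downarrow0}|\ln\lambda|^{2-d}\,\cN(\lambda;g)>0 .
$$
In particular, the discrete eigenvalues of $K+V$ always accumulate at zero, and $s_j(T_V)\ge\exp(-Cj^{1/(d-2)})$ for all $j\ge1$.
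\end{theorem}

Fix $g$, choose $G\ge|g|$, and use the notations of Subsection \ref{ss32}. Let $P_g$ be the orthogonal projection onto the space of $w\in L^2(\Omega)$ which satisfy $(-\Delta+gV)w=0$ in the sense of distributions. Put $D_g:=P_gV:\cH\to L^2(\Omega)$.

\begin{lemma}\label{dg}
We have $n_*(C\lambda;D_g)\le\cN(\lambda;g)+O(1)$ for some $C>0$.
\end{lemma}

\begin{proof}
Since $D_0=T_V$, we may assume that $g\ne0$. For $u\in\cH$ set $f:=u-gL_g^{-1}Bu\in\Dom K$. Computing the components in $\cH$, $\Ran Q_0$ and $\Ran Q_1$, we find
\begin{equation}\label{kf}
(K+gV)f=g\cT(g)u+gQ_0Vf .
\end{equation}
Decompose $f=Ju+\phi$ with $Ju\in\cH$ and $\phi\in H_0^2(\Omega)$. Then
$$
\|\phi\|\le C\|\Delta\phi\|=C\|Kf\|\le C\|Bu\| ,
$$
so that $\|(J-I)u\|\le C\|Bu\|$. Thus $J-I$ is compact, and there is a bounded operator $J'$ in $\cH$ such that $JJ'-I$ has finite rank.

Since $C_0^\infty(\Omega)$ is dense in $H_0^2(\Omega)$, we have $P_g(-\Delta+gV)\phi=0$. Hence $P_g(K+gV)f=gD_gJu$. Comparison with \eqref{kf} shows that $D_gJ-P_g\cT(g)$ has finite rank. The same is then true of $D_g-P_g\cT(g)J'$, and the lemma follows from \eqref{red}.
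\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\widehat V(\xi):=\int V(x)e^{-ix\cdot\xi}dx$. Write $x=(x_1,x_2,y)$ with $y\in\R^n$, $n:=d-2\ge1$. After a rotation we may assume that $\widehat V(0,0,\eta^0)\ne0$ for some $\eta^0\in\R^n$. Choose $r>0$ such that
\begin{equation}\label{ft}
|\widehat V(0,s,\eta)|\ge c\qquad\text{for }|s|\le r,\quad|\eta-\eta^0|\le r .
\end{equation}
Then choose $\gamma\in(0,1/2]$ with $2\gamma(|\eta^0|+r)\le r$.

For large $\tau$, let $\mathcal F_\tau$ be the space $L^2$ on the ball $\{|\eta|\le\gamma\tau\}\subset\R^n$. On this ball the function $\omega(\eta):=(\tau^2-|\eta|^2)^{1/2}$ satisfies $|\nabla\omega|\le2\gamma$. Define $E_\tau:\mathcal F_\tau\to L^2(\Omega)$ by
$$
(E_\tau a)(x):=(2\pi)^{-n/2}\int e^{i\omega(\eta)x_2+i\eta\cdot y}a(\eta)\,d\eta .
$$
By the Plancherel theorem in $y$, the norms $\|E_\tau\|$ are bounded. Both functions $e^{\pm\tau x_1}E_\tau a$ are harmonic.

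\emph{Step 1.} Consider $M_\tau:=E_\tau^*VE_\tau$. We denote the trace norm and the Hilbert--Schmidt norm by $\|\cdot\|_1$ and $\|\cdot\|_2$. Then
$$
\|M_\tau\|\le C,\qquad\|M_\tau\|_1\le\big\||V|^{1/2}E_\tau\big\|_2^2\le C\tau^n .
$$
The integral kernel of $M_\tau$ is
$$
(2\pi)^{-n}\,\widehat V\big(0,\omega(\eta)-\omega(\eta'),\eta-\eta'\big).
$$
By \eqref{ft} and the choice of $\gamma$, its modulus is bounded below whenever $|\eta-\eta'-\eta^0|\le r$. Hence $\|M_\tau\|_2^2\ge c\tau^n$ for large $\tau$. On the other hand, for any $s>0$,
$$
\|M_\tau\|_2^2\le s\|M_\tau\|_1+\|M_\tau\|^2n_*(s;M_\tau).
$$
Thus there is $s_0>0$, independent of $\tau$, such that
\begin{equation}\label{mtau}
n_*(s_0;M_\tau)\ge c\tau^n .
\end{equation}

\emph{Step 2.} For $\phi\in C_0^\infty(\Omega)$, the Plancherel theorem and the Poincar\'e inequality give
$$
\|e^{-\tau x_1}\Delta e^{\tau x_1}\phi\|=\|(\Delta+\tau^2)\phi+2\tau\partial_1\phi\|\ge2\tau\|\partial_1\phi\|\ge c\tau\|\phi\| .
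$$
For large $\tau$ the bound $c\tau\|\phi\|$ persists, with a smaller $c$, when $\Delta$ is replaced by $-\Delta+gV$. By duality, there is a linear operator $\mathcal G_\tau$ in $L^2(\Omega)$ with $\|\mathcal G_\tau\|\le C/\tau$ such that
$$
e^{\tau x_1}(-\Delta+gV)e^{-\tau x_1}\mathcal G_\tau f=f,\qquad f\in L^2(\Omega),
$$
in the sense of distributions. Put
$$
\mathcal U_\tau:=e^{\tau x_1}E_\tau,\qquad
\mathcal W_\tau:=e^{-\tau x_1}(I-g\mathcal G_\tau V)E_\tau .
$$
Then $\Ran\mathcal U_\tau\subset\cH$ and $\Ran\mathcal W_\tau\subset\Ran P_g$. Both operators have norm at most $e^{C\tau}$, and
$$
\|\mathcal W_\tau^*D_g\,\mathcal U_\tau-M_\tau\|\le C/\tau .
$$
Together with \eqref{mtau}, this yields $n_*(e^{-C\tau};D_g)\ge c\tau^{d-2}$ for large $\tau$. Take $\tau$ to be a sufficiently small multiple of $|\ln\lambda|$, and apply Lemma \ref{dg}.
\end{proof}

\end{document}
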